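# Absence of a critical $r_s$ for the first excitation of strongly disordered Coulomb clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spinless fermions at constant density on an $L\times L$ torus, with disorder $W$, hopping $t$ and Coulomb repulsion $U$, are treated rigorously for $t,U\le WL^{-1+\delta}$. This range contains every ratio $r_s$, and sizes much larger than the Coulomb gap length $W/U$. The low-lying spectrum has asymptotically the same law as at $t=0$. The first spacing is $W/L^2$ up to logarithms and shows no level repulsion. When $UL/W$ grows as a power of $L$, its limit laws are mixtures of Poisson laws. The Poisson–Wigner transition inferred from small clusters therefore does not occur in this range.

---

Repulsion between localized electrons depletes the one-particle density of states at the Fermi level and turns Mott hopping into Efros–Shklovskii hopping [1]. Its effect on the neutral many-body spectrum is harder to find, since an excitation may move any number of electrons. Benenti, Waintal, Pichard and Shepelyansky [2,3] computed the first spacing $\Delta_0$ for up to 16 fermions in a truncated basis. They found that its decay passes from $1/L^2$ to $1/L$ as $r_s$ grows, and that its distribution turns from Poisson to Wigner-like at $r_s^C\approx1.2$. Following [4], they explained the threshold by a competition between hopping and repulsion which is independent of $W$ at strong disorder. The classical theory suggests the opposite: its lowest excitations are compact electron–hole pairs with a nearly constant density of states [5], for which Poisson statistics is expected [6]. Hopping has been added to that theory at second order [7], but we know of no proof of either picture. Here we decide between them for the exact Hamiltonian, in a joint limit of large size and strong disorder. We first show that hopping drops out of the law of the low levels, and then determine the size and the distribution of $\Delta_0$.

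The model has $N=n_eL^2$ fermions and

$$H=-t\sum_{\langle i,j\rangle}c_i^\dagger c_j+\sum_iv_in_i+\frac12\sum_{i,j}V_{ij}n_in_j. \tag{1}$$

Here $V_{ij}=U/r_{ij}$, $V_{ii}=0$, and $r_{ij}$ is the shortest distance on the torus. The $v_i$ are independent and uniform in a band of width $W$. We write $r_s=U/(2t\sqrt{\pi n_e})$ and $\lambda=UL/W$. The $N$-particle levels are $E_0\le E_1\le\dots$, and $\Delta_0=E_1-E_0$. The label "cl" refers to $t=0$.

**Theorem.** *There are $\delta,c>0$ such that the following holds as $L\to\infty$, if $n_e$ stays in a compact subset of $(0,1)$ and $0\le t,U\le WL^{-1+\delta}$.*

*(a) A quantum and a classical sample, each with the prescribed disorder law, can be drawn jointly so that, with probability tending to one,*

$$\left|\frac{E_p-E_0}{E_p^{\rm cl}-E_0^{\rm cl}}-1\right|\le L^{-c}\quad\text{for all }p\ge1\text{ with }E_p^{\rm cl}-E_0^{\rm cl}\le WL^{-7/4}.$$

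*(b) For each $z>0$, $\Pr(\Delta_0\le zW/L^2)\le z+o(1)$. With probability tending to one, $\Delta_0\le W(\log L)^6/L^2$.*

*(c) For any deterministic scale $a_L$, every limit law of $\Delta_0/a_L$ has a non-increasing density on $(0,\infty)$.*

*(d) If also $\lambda\ge L^\gamma$ for some $\gamma>0$, every such limit law is a mixture of exponential laws.*

No condition is placed on $r_s$. The choice $U=WL^{-1+\delta}$ with $r_s$ fixed makes the scale $U/L$ of [2] larger than $W/L^2$ by $L^\delta$, so (b) separates the two. For $s=\Delta_0/\langle\Delta_0\rangle$, part (c) gives $\liminf{\rm var}(s)\ge1/3$ and part (d) gives $\liminf{\rm var}(s)\ge1$, while the Wigner value is $0.273$. Indeed, a bounded variance preserves the mean in the limit, and the limit laws are mixtures of uniform or of exponential laws.

From now on $W=1$ and the band is $[-n_e,1-n_e]$. The notation $X\prec Y$ means $X\le L^{C\delta}Y$ for large $L$, with $C$ independent of $\delta$. An event is *likely* if its probability tends to one. It is *almost certain* if it fails with probability below every power of $1/L$, and we omit errors of that size.

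We begin with $t=0$. Let $\sigma$ be the ground state and $\epsilon_i=v_i+\sum_jV_{ij}(\sigma_j-n_e)$. Moving an electron from $i$ to $j$ costs $\epsilon_j-\epsilon_i-V_{ij}\ge0$, so the lowest $\epsilon_i$ are occupied. The highest occupied one is $\mu$, attained at the *top site*. Put $x_i=|\epsilon_i-\mu|$ and $q_i=1-2\sigma_i$. Flipping the occupations of a set $S$ changes $H-\mu N$ by

$$F(S)=\sum_{i\in S}x_i+\frac12\sum_{i,j\in S}V_{ij}q_iq_j. \tag{2}$$

The excitations are the nonempty *neutral* sets, those with $\sum_Sq_i=0$.

As in spin glasses [8], each site has a threshold $\theta_i$, fixed by the other potentials, at which its occupation changes. The cheapest excitation containing $i$ costs $|v_i-\theta_i|$. If $i$ is not the top site, moving $v_i$ away from $\theta_i$ preserves $\sigma$ and $\mu$ and raises $x_i$ at unit rate. Each site is the top site with probability $L^{-2}$, so

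$$\Pr(x_i\le\omega)\le2\omega+L^{-2}. \tag{3}$$

For fixed $\xi_i\ge0$, the map $v_i\to v_i+q_i\xi_i$ preserves $\sigma$. It is therefore injective and preserves volume. It adds $\sum_S\xi_i$ to each excitation energy, and it leaves the band with probability at most $2\sum\xi_i$. Thus

$$\Pr\Big(F(S)>\sum_{i\in S}\xi_i\text{ for every excitation}\Big)\ge1-2\sum_i\xi_i. \tag{4}$$

Since $|S|\ge2$, the choice $\xi_i=\omega/2$ gives $\Pr(\Delta_0^{\rm cl}\le\omega)\le L^2\omega$.

The long range of the repulsion is controlled by a torus version of the inequalities of Onsager and Baxter [9].

**Lemma 1.** *For charges $\pm1$ on $S$, let $d_i$ be the distance from $i$ to the nearest other site of $S$. Then $\sum_{i,j}V_{ij}q_iq_j\ge-CU\log L\sum_i1/d_i$.*

*Proof.* Consider the Fourier coefficient of $1/r$ on the unit torus at an integer vector $p\neq0$, with $p_1\ge|p_2|$. It equals $1/|p|$ minus the integral over the exterior of the unit square. Cut this exterior into horizontal half-lines starting at $|x|=1/2$ if $|y|\le1/2$, and at $x=0$ otherwise.

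On each half-line, $|\partial_xr^{-1}|$ is unimodal and at most $\min(4,0.4/y^2)$. Integrate by parts, and use that a sine integrates over any interval to at most $1/(\pi p_1)$. The half-line then contributes at most $\min(4,0.4/y^2)/(2\pi^2p_1^2)$, and the whole exterior at most $5.6/(\pi^2p_1^2)$. Hence the coefficient is at least $1/(6|p|)$.

Now spread each charge over a disc of radius $d_i/10$. The total energy is nonnegative, and each self-energy is at most $CU/d_i$. Spreading changes a pair energy by at most $CU\max(d_i,d_j)/r_{ij}^2$. The discs are disjoint, so for fixed $j$

$$\sum_{i:\,d_i\ge d_j}\frac{d_i}{r_{ij}^2}\le\frac1{d_j}\sum_{i\neq j}\frac{d_i^2}{r_{ij}^2}\le\frac{C\log L}{d_j}.\qquad\square$$

Call a pair *tight* if $x_j+x_k\le C_1V_{jk}\log L$. A site is the nearest neighbour of at most six others. For $C_1$ large, Lemma 1 therefore gives

$$F(S)\ge\frac12\sum_{j\in S}x_j-C\log L\,{\sum_j}'V_{jk(j)}, \tag{5}$$

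where the last sum runs over those $j\in S$ that form a tight pair with their nearest neighbour $k(j)$ in $S$.

**Lemma 2.** *Let $\sigma_i^0=1(v_i<0)$. Almost certainly, every configuration within $1/L$ of the ground state energy has $|\epsilon_i-v_i|\prec1/L$ for all $i$, and differs from $\sigma^0$ only where $|v_i|\prec1/L$. This remains true if the potentials are altered by at most $1/L$. Moreover $|\mu|,|\theta_i|\prec1/L$ almost certainly.*

*Proof.* Put $\omega_0=L^{-1+2\delta}$. By Bernstein's inequality, it is almost certain that $\sigma^0$ has $N+O(L\log L)$ particles, that its potential $\sum_jV_{ij}(\sigma_j^0-n_e)$ is $O(U\log^2L)$, and that

$$\sum_jV_{ij}\,1(|v_j|\le2\omega_0+LV_{ij})\prec1/L\quad\text{for all }i. \tag{6}$$

We can correct the particle number of $\sigma^0$ using sites with $|v|\le\omega_0$, at a cost $\prec1$. By Lemma 1, flipping any set $S$ in $\sigma^0$ costs at least $\sum_S(|v_i|-\omega_0)$, also with altered potentials.

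The configurations in question thus have $\sum_S|v_i|\prec1$ and $|S|\prec L$. The potential of $S$ is at most $L^{-1}\sum_S|v_j|$ plus the sum (6), so $|\epsilon_i-v_i|\prec1/L$. Both occupied and empty sites with $|v|\prec1/L$ remain. This bounds $\mu$. It also excludes flipped sites of larger $|v_i|$, which could be exchanged with these at a gain exceeding $1/L$.

Finally, a threshold farther from zero would contradict this conclusion with conditional probability at least $1/L$. $\square$

Let $R_j=\max(0,x_j-|v_j-\theta_j|)$, the energy gained by relaxation when $j$ is flipped, and let $\bar U=\max(U,1/L)$.

**Lemma 3.** *One has $\langle R_j\rangle\le C\bar U^2\log^3L$. For $\omega\le1/L$, the probability that at most $m$ empty sites have $x\le\omega$ is at most $C\big((m+1)L^{-2}+\bar U^2\log^3L\big)/\omega$. The same holds for occupied sites.*

*Proof.* Let $S$ be the first excitation. At fixed $L$ define $[f]=\lim_{\omega\to0}\omega^{-1}\langle f\,1(\Delta_0\le\omega)\rangle$. Two excitations lie below $\omega$ with probability $O(\omega^2)$. Hence $[f\,1(j\in S)]$ is the average over the other potentials of the sum of the values of $f$ at $v_j=\theta_j\pm0$, provided $\theta_j$ is in the band. It follows that $[|S|]\le2L^2$. Since $x_j$ is 1-Lipschitz in $v_j$ on each side of $\theta_j$, also $\langle R_j\rangle\le[x_j1(j\in S)]$.

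In a tight pair one site, say $j$, is not the top site. Moving $v_j$ away from $\theta_j$, over a range of order one, preserves $x_k$. By (3),

$$[1(j,k\in S\text{ are tight})]\le C(V_{jk}\log L+L^{-2}).$$

Apply (5) with $F(S)=0$. Use the last bound for $r_{jk}\le1/\bar U$, and use $V_{jk}\le\bar U^2$ for longer pairs. This gives $\sum_j\langle R_j\rangle\le CL^2\bar U^2\log^3L$, and translation invariance proves the first claim.

Let $n$ count the sites of the chosen kind with $x\le\omega$, the top site excluded. If such a kind of site has $R_j\le\omega/2$, resetting $x_j$ to any value in $(\omega/2,\omega]$ preserves $\sigma$ and $\mu$. Summing over $j$,

$$\tfrac\omega2\,\big\langle1(n\le m)\,\#\{j\text{ of this kind}:R_j\le\omega/2\}\big\rangle\le m+1.$$

By Markov's inequality, the last count is of order $L^2$ except with probability $C\bar U^2\log^3L/\omega$. $\square$

Put $y_i=x_i+L^{-2}$ and $Y(S)=\sum_Sy_i$. Let $\mathcal G$ be the event that four occupied sites have $x\le L^{-2+3\delta}$. By Lemma 3 it fails with probability $O(L^{-\delta/2})$.

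Take a set $J$ of at most three sites and fix the potentials outside $J$. Each occupation pattern on $J$ then determines $\sigma$, and on $\mathcal G$ it determines $\mu$ to within $L^{-2+3\delta}$. This gives a bound of Wegner–Minami type [10]:

$$\text{on }\mathcal G,\quad y_j\le\omega_j\ \ (j\in J)\ \text{ confines }v_J\text{ to at most }2^{|J|}\text{ boxes with sides}\prec\omega_j. \tag{7}$$

**Lemma 4.** *With probability $1-O(L^{-\delta/2})$, the number of tight pairs is $\prec1$, and every set $S$ satisfies*

$$|S|\prec L\sqrt{Y(S)},\qquad F(S)\ge L^{-C\delta}Y(S)-L^{-2+C\delta}. \tag{8}$$

*On the same event, every excitation satisfies $Y(S)\prec F(S)$.*

*Proof.* By (7), the following averages restricted to $\mathcal G$ satisfy

$$\langle\#\text{ tight pairs}\rangle\prec1,\qquad\Big\langle\sum_i\frac1{y_i}\Big\rangle\prec L^2,\qquad\Big\langle\sum_{\{j,k\}\text{ tight}}\ \sum_{i\ne j,k}\frac{V_{ij}^2+V_{ik}^2}{y_i}\Big\rangle\prec L^{-2}.$$

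Markov's inequality gives the same bounds for the sample, at the cost of a factor $L^\delta$. Cauchy–Schwarz then proves the first part of (8). It also bounds the interaction of all tight pairs with the other sites of $S$ by $L^{C\delta}\sqrt{Y(S)}/L$.

For a pair of opposite charges with a given pattern, $F(\{j,k\})=\pm(v_k-v_j)+\text{const}\ge0$. By (7), the expected number of tight pairs with $F\le\zeta V_{jk}$ is $\prec\zeta$. We may therefore assume $x_j+x_k\prec F(\{j,k\})$ for all tight pairs. For like charges this is automatic.

Remove from $S$ a maximal family of disjoint tight pairs, and apply (5) to the rest. Since $\sum_Sx_i=Y-|S|/L^2$, we obtain

$$F(S)\ge L^{-C\delta}Y-L^{C\delta}\sqrt Y/L,$$

which implies (8). For excitations, use in addition $F(S)\ge L^{-2-\delta}$, which follows from (4). $\square$

We now switch on the hopping. Fix $\kappa=10^{-4}$, take $\delta\ll\kappa$, and put

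$$D=L^{-1+\kappa},\qquad D'=L^{-1+5\kappa},\qquad n_0=3/\kappa.$$

Two distinct sites are *close* if their distance is at most $n_0$. A *dimer* is a close pair with both $|v|\le D'$. A *single* is a site with $|v|\le D$ that belongs to no dimer. All other sites are *hard*. A single or dimer is *quiet* if no other site within $L^{1/5}$ of it has $|v|\le L^{-1/2}$.

Let $\mathcal F$ consist of this classification and the hard potentials. Given $\mathcal F$, the remaining potentials are independent and uniform, on $[-D,D]$ for singles and on $[-D',D']$ for dimer sites.

Define $w_k$ as the maximum of $D/\max(|v_j|,|v_k|)$ over close pairs $\{j,k\}$ that are not dimers, so that $w_k\le L^{-4\kappa}$. Also define

$$e_i=D(\log L)^{C_2}\sum_k\frac{w_k^2}{(1+r_{ik})^2},\qquad\Sigma_i=-t^2\sum_{j:\,r_{ij}=1}\frac1{v_j}\quad(i\text{ a single}),$$

with $C_2$ a large constant. These quantities depend only on $\mathcal F$. The following properties are likely.

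1. At most $L^{11\kappa}$ close pairs have both $|v|\le4n_0D'$, and these pairs are $L^{3/4}$ apart. Every dimer is quiet.
2. Every disc of radius $\rho$ contains at most $C(\log^2L+D\rho^2)$ singles. Every disc of radius $L^{2/3}$ contains at least $L^{1/4}$ quiet singles.
3. $\sum_kw_k^2\le L^{3\kappa}$, $\ \sum_{\rm singles}e_i\le DL^{-3\kappa/2}$, and $\sum_{\rm singles}\Sigma_i^2\le D^2L^{-\kappa}$.

The first follows by counting expected numbers. The second follows from Chernoff's bound, applied to well separated boxes of side $L^{1/5}$ in the case of quiet singles. The third follows from Markov's inequality: $\langle w_k^2\rangle\le CD^2\log L$, and, given that $i$ is a single, $\langle w_k^2\rangle\le CD^2/D'$ and $\langle\Sigma_i^2\rangle\le Ct^4/D'$.

We remove the hard sites by a local Schrieffer–Wolff transformation [11]. On a hard site let $b_j=c_j$ if $v_j>0$ and $b_j=c_j^\dagger$ otherwise, and put $\nu_j=b_j^\dagger b_j$.

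**Lemma 5.** *Under properties 1–3, a number-conserving unitary transformation takes $H$, up to a constant, to an operator lying between $H^--L^{-9/4}$ and $H^++L^{-9/4}$, where*

$$H^\pm=H^{\rm cl}+T_{\rm dim}+\sum_{\rm singles}\Sigma_in_i+Z\pm L^{-1+2\delta}\sum_{\rm hard}\nu_j. \tag{9}$$

*Here $T_{\rm dim}$ is the hopping inside dimers. The terms of $Z$ act only on singles and dimers, and conserve the charge of each. Those involving a single $i$ have total norm at most $e_i$. Those involving a given quiet single or dimer have total norm at most $L^{-6/5}$.*

*Proof.* Take $H_0=\sum v_in_i$ as the unperturbed part, and count hopping and repulsion as first order. Expand operators in monomials, using $1,b,b^\dagger,\nu$ on hard sites. A site *moves* in a monomial if its occupation changes. At order $n\le n_0$, this change is a sum of at most $n$ nearest-neighbour transfers. Every moving site is therefore close to another moving site.

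A *creation term* $O$ is a monomial that involves hard sites, and does so only through factors $b^\dagger$. It satisfies $[H_0,O]=dO$. Here $d$ is the sum $h$ of the $|v_j|$ over its hard sites, plus at most $2n_0$ terms $\pm v$ from singles and dimers.

Take a hard moving site $j$ and a moving site $k$ close to it. They do not form a dimer, so $h\ge\max(|v_j|,|v_k|)\ge D/w_k$. Hence $d\ge h/2\ge D/(2w_k)$, unless a dimer site moves and $h\le4n_0D'$. Call $O$ *exceptional* in that case.

At each order $n\le n_0$, cancel the non-exceptional creation terms and their adjoints by adding $\sum(O-O^\dagger)/d$ to the generator $G$.

Every term of order $n$ in $e^GHe^{-G}-H^{\rm cl}$ can be indexed, with bounded multiplicity, by a tree of boundedly many lattice sites containing its support. Its norm is at most

$$C\max(t,U)\prod_{\rm edges}(1+r)^{-2}\prod_{a=1}^{n-1}w_{k_a}, \tag{10}$$

where the $k_a$ are vertices of the tree. This follows by induction from three facts:

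- A denominator replaces the prefactor $\max(t,U)$ by $Cw_k$.
- Two even monomials commute unless they share a site, in which case their trees join.
- Commuting with the repulsion multiplies a monomial by $O(U)+\sum_kg_kn_k$. Since charge moves by nearest-neighbour transfers, $|g_k|\le CU\sum_l(1+r_{lk})^{-2}$, with $l$ running over the transfers. This adds one edge.

Sums over trees are performed with

$$\sum_l(1+r_{il})^{-2}(1+r_{lk})^{-2}\le C\log L\,(1+r_{ik})^{-2}.$$

Taylor's formula with integral remainder shows that everything beyond order $n_0$ carries at least $n_0$ factors $w$. Its total norm is below $L^{-10}$.

An exceptional term joins two different pairs of property 1. These terms have total norm at most $L^{22\kappa}DL^{-3/2}\ll L^{-9/4}$.

Any other surviving term that involves hard sites has the form $b_j^\dagger O'b_k$. Together with its adjoint, it is bounded as a form by $\|O'\|(\nu_j+\nu_k)$. Summing (10) gives the last term of (9).

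The terms without hard sites conserve the charge of each single and dimer, because different ones are not close. At first order they form $T_{\rm dim}$. At second order a single receives the usual shift $-t^2\sum_j1/(v_j-v_i)$, which is $\Sigma_i+O(Dw_i^2)$, and a dimer receives terms of norm $O(t^2L^{1/2})$. Higher orders contain two factors $w$, and $w_kw_l\le w_k^2+w_l^2$ gives the bound $e_i$.

Finally, $w\le DL^{1/2}$ within $L^{1/5}/2$ of a quiet single or dimer. Property 3 controls the more distant sites, which gives the bound $L^{-6/5}$. $\square$

Two quantum effects remain that are too large to neglect. The shifts $\Sigma_i$ can exceed the level spacing, and tunnelling can change the charge of a dimer. We absorb both into the randomness.

For each dimer, choose $m=\lceil L^{24\kappa}\rceil$ quiet singles within distance $L^{2/3}$, by a rule depending only on $\mathcal F$. Call them its *buffers*. Dimers and buffers are the *blocks*, and their sites form a set $B$ with $|B|\le CL^{35\kappa}$. The other singles form a set $A$.

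We construct three samples with the same $\mathcal F$: a reference $v^*$, the classical sample $v^{\rm cl}$ and the quantum sample $v$. On $A$, draw uniform variables $u_i$ and set

$$v_i^*=v_i^{\rm cl}=u_i,\qquad v_i+\Sigma_i\,\chi(v_i/D)=u_i,$$

where $\chi$ is smooth, equals 1 on $[-\frac12,\frac12]$, and vanishes near $\pm1$. On $B$, each sample has its correct conditional law, and the potentials of $v^{\rm cl}$ and $v$ are independent of $v^*$ given $\mathcal F$.

The samples $v^*$ and $v^{\rm cl}$ have exactly the prescribed law. On $A$, the density of $v_i$ relative to the uniform one is $1+O(\Sigma_i/D)$. By property 3, the $\chi^2$ distance of $v$ from the prescribed law is $O(L^{-\kappa})$. We may thus correct $v$ on an event of vanishing probability.

A *group* is a dimer with its buffers. Choose one dimer site $k_g$ in each group $g$. For $i\in A$ put

$$\bar e_i=e_i+|v_i+\Sigma_i-u_i|+\sum_g\sum_{k\in g}|V_{ik}-V_{ik_g}|.$$

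It is likely that, with the $y_i$ of either $v^*$ or $v^{\rm cl}$,

$$\bar e_i\le3L^{-\kappa/2}y_i\quad(i\in A),\qquad\Gamma:=\sum_{i\in A}\frac1{y_i}\Big(\sum_{k\in B}V_{ik}\Big)^2\le L^{-6/5}. \tag{11}$$

To check this, note that (7) gives $\Pr(\mathcal G,\,y_i\le\omega\mid\mathcal F)\prec\omega/D$.

- The first term of $\bar e_i$ sums over $A$ to at most $DL^{-3\kappa/2}$, so a union bound applies.
- The same holds for the third term. By quietness and property 2, its sum is at most $C|B|UL^{-1/5}\log^3L$.
- The middle term is $\prec L^{-1-5\kappa}$, and it vanishes unless $y_i\ge D/4$.
- For $k\in B$, $\sum_{i\in A}r_{ik}^{-2}\le CL^{-2/5}\log^2L$. Hence $\langle\Gamma1_{\mathcal G}\mid\mathcal F\rangle\prec L^{-7/5+70\kappa}$.

Using the classical ground state of $v^*$, define for each block $X$

$$h_X=\sum_{k\in X}(v_k+\phi_k)n_k+(\text{repulsion and hopping inside }X),$$

$$\phi_k=\epsilon_k^*-v_k^*-\mu^*-\sum_{l\in B}V_{kl}\sigma_l^*.$$

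By Lemma 2, $|\phi_k|\prec1/L$. The same definition is made for $v^{\rm cl}$, with $t=0$.

**Lemma 6.** *The following is likely, for both the quantum and the classical sample. Within $L^{-3/2}$ of the bottom of the spectrum of $H^\pm$, no hard site is excited, each block carries the charge of the ground state of $h_X$, and each configuration of $A$ contributes at most one level.*

*Proof.* Levels of $h_X$ with different charges cross linearly as the mean potential of the block varies. The two singly occupied levels of a dimer are separated by at least the difference of its site energies. All $h_X$ therefore have gaps above $L^{-9/8}$, except with probability $C|B|L^{-9/8}/D\to0$.

The operators $H^\pm$ conserve all occupations outside $B$. Let $S$ be the set where these differ from $\sigma^*$. In this sector, with a constant independent of $S$,

$$\Big\|H^\pm-\text{const}-F^*(S)-\sum_Xh_X\Big\|\le L^{-\kappa/3}Y^*(S)+\sqrt{\Gamma Y^*(S)}+L^{-7/6}. \tag{12}$$

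The first term on the right covers the contributions of flipped singles to $Z$ and to $v_i+\Sigma_i-u_i$, by (11). It also covers each flipped hard site. Such a site has $y_j^*\ge D/2$, and contributes at most $L^{-1+2\delta}+CU$, including its interaction with $B$.

The second term bounds the interaction of flipped singles with $B$, by Cauchy–Schwarz. The third bounds the repulsion between blocks, at most $|B|^2UL^{-1/5}$, together with the terms of $Z$ and $\Sigma$ on blocks.

For a trial state, put every block in its ground state. Restore the particle number by flipping at most $|B|$ sites of $A$ that have $x^*\le L^{-3/2}$ and are $L^{1/5}$ apart. Such sites exist by Lemmas 2 and 3 and property 2. Measured from $\text{const}+\sum_X\min h_X$, this state has energy $\prec L^{-7/6}$.

By (8) and (12), every level in the stated window then has $Y^*(S)\prec L^{-7/6}$, which excludes hard sites. By Weyl's inequality, it corresponds to a level of $\sum h_X$ with excitation energy $\prec L^{-7/6}$. As $L^{-7/6+C\delta}\ll L^{-9/8}$, that level is the ground state. $\square$

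We can now prove (a). Given $v^*$, the ground state charge of a group is the charge of its dimer plus an independent sum of $m$ Bernoulli variables, with parameters in $[\frac13,\frac23]$. Only the dimer charge depends on $t$, and it lies in $\{0,1,2\}$.

Shifting such a sum by one changes its law by $O(m^{-1/2})$ in total variation. There are at most $L^{11\kappa}$ groups. We can therefore couple the block potentials of $v$ and $v^{\rm cl}$ so that all group charges agree, except with probability $O(L^{-\kappa})$.

By Lemmas 5 and 6 and the min-max principle, the low levels of both samples are then labelled by the same configurations of $A$. Up to $L^{-9/4}$, each is the lowest eigenvalue of (9) in its sector.

Start from the classical ground state and flip a neutral set $S\subset A$. In both samples the sector operator changes by the same scalar, namely the classical energy change with potentials $u_i$ and with each group charge placed at $k_g$. The rest of the change has norm at most $2\sum_S\bar e_i$.

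By Weyl's inequality, the two energy changes differ by at most $4\sum_S\bar e_i$. By (11) and Lemma 4 for $v^{\rm cl}$, this is $\prec L^{-\kappa/2}$ times the classical change. It is likely that $\Delta_0^{\rm cl}\ge L^{-2-\delta}$, so the error $L^{-9/4}$ is negligible. This proves (a) with $c=\kappa/3$.

We turn to the size of the first spacing. By (a), it suffices to prove (b)–(d) at $t=0$, and the lower bound in (b) was obtained from (4). If $\lambda\le\log L$, Lemma 3 makes it likely that some empty site has $x\le\frac12L^{-2}\log^6L$. Moving the top electron there gives the upper bound.

For $\lambda>\log L$, put $r=1/(U\log^4L)$ and $\omega=L^{-2}\log^5L$. Consider pairs with $r/2\le r_{ij}\le r$, and note that $\omega\le V_{ij}/8$ for them. Call such a pair *good* if

- $i$ is occupied and $j$ is empty;
- $R_i,R_j\le V_{ij}/8$;
- the event in (4) holds with $\xi_k=|V_{ik}-V_{jk}|$ for $k\ne i,j$, and $\xi_i=\xi_j=0$.

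By Lemma 2, it is likely that at least a fixed fraction of the pairs meets the first condition. The second fails with probability $O(1/\log L)$, by Lemma 3. The third fails with probability $O(Ur\log L)=O(\log^{-3}L)$. It is thus likely that the number of good pairs is of order $L^2r^2$.

Suppose that $\Delta_0>\omega$ and that $(i,j)$ is good. Keeping $\mu$ at its old value in (2), reset $v_i$ and $v_j$ so that

$$x_i,x_j\ge V_{ij}/4,\qquad0<x_i+x_j-V_{ij}<\omega.$$

This region has area at least $\omega V_{ij}/2$, and it lies in the band by Lemma 2.

After the reset, excitations containing neither site still cost more than $\omega$. Those containing exactly one cost at least $V_{ij}/8$. Those containing both, and other sites, cost more than the pair alone, by the third condition. Hence $\sigma$ is still the ground state, and $\{i,j\}$ is its first excitation.

These outcomes are disjoint for different pairs. Adding their probabilities gives

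$$1\ge C^{-1}L^2r^2\,\frac{\omega U}r\,\big(\Pr(\Delta_0>\omega)-o(1)\big).$$

The prefactor is of order $\log L$, which proves (b).

The absence of level repulsion has a short explanation. Suppose that $\Delta_0>h$, and let $j$ be the first site, in a fixed ordering, of the first excitation. Move $v_j$ by $h$ towards $\theta_j$, which is almost certainly inside the band. This excitation loses the energy $h$, and no other loses more. The ground state and its first excitation are unchanged, so the map is injective and preserves volume. For $0\le h\le a<b$ it follows that

$$\Pr(a<\Delta_0\le b)\le\Pr(a-h<\Delta_0\le b-h).$$

Every limiting distribution function is therefore concave on $(0,\infty)$, which is (c).

For (d), we show that the lowest excitations are independent neutral two-level systems. Put $K=L^\beta$ with $\beta\ll\gamma$. Call an excitation *low* if it costs at most $\varepsilon=K/L^2$, and call its sites low. The expected number of low sites is at most $2K$, so it is likely that there are at most $K^2$.

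The first step is screening. Take a wave vector $k\ne0$, let $f$ be $\cos k\cdot x$ or $\sin k\cdot x$, and add the potential $hf$ with $|h|\le h_0=L^{-11/10}$. The set $S$ flipped by this potential satisfies

$$F(S)\le h_0|f\cdot q|\le h_0|S|,\qquad f\cdot q:=\sum_Sf_iq_i.$$

On the event of Lemma 4 this gives $|S|\prec h_0L^2$.

Repeat the proofs of Lemma 1 and (5) with discs of radius $\min(d_i,L^{1/2})/10$, keeping the modes $\pm k$ of the spread charge $\rho$. With $\hat q(k)=\sum_Sq_ie^{ik\cdot x_i}$, one finds

$$F(S)\ge\frac{U|\hat\rho(k)|^2}{CL^2|k|}-L^{-1/2},\qquad|\hat\rho(k)-\hat q(k)|\le|S||k|L^{1/2}.$$

Let $Q=h_0L^2|k|/U$. Since $|S||k|L^{1/2}\ll Q$ and $L^{-1/2}\ll h_0Q$, it follows that $|f\cdot q|\le CQ$. The ground state energy is concave in $h$, and its slope thus varies by at most $CQ$ on $[-h_0,h_0]$.

Let $\zeta\ge L^{-1/2}$. If at some $h$ there is a low excitation with $|f\cdot q|\ge\zeta$, the slope changes by at least $\zeta/2$ within distance $2\varepsilon/\zeta$ of $h$. This can happen for at most a fraction $C\varepsilon Q/(h_0\zeta^2)$ of $[-h_0/2,h_0/2]$.

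The probability of this event hardly depends on $h$. By Lemma 2, we may multiply $hf_i$ by a smooth cutoff in $v_i$ that equals 1 near zero and vanishes near the band edges. The resulting change of variables alters the disorder law by $O(Lh_0)$ in total variation. Hence, at $h=0$,

$$\Pr\Big(\max_{\rm low}|f\cdot q|\ge\zeta\Big)\le\frac{CK|k|}{U\zeta^2}+CL^{-\delta/2}. \tag{13}$$

Put $\ell=L\lambda^{-2/3}$. Divide the low sites into *pieces*, the connected components formed by joining sites at distance at most $\ell$. The charge of a piece is $g\cdot q$ for a low excitation containing it. (The next paragraph shows that a piece is flipped as a whole.) Here $g$ equals 1 on the piece and 0 on the other low sites, and can be chosen with $|\hat g(k)|\le K^C\ell^2(1+\ell|k|)^{-4}$. All these charges are therefore bounded by

$$K^C\frac{\ell^2}{L^2}\sum_{k\ne0}(1+\ell|k|)^{-4}\max_{\rm low}|\hat q(k)|.$$

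By (13), the average of this bound, restricted to samples with at most $K^2$ low sites, is at most $K^C(\lambda^{-1/6}+L^{-\delta/4})\to0$. Charges are integers, so it is likely that every piece is neutral.

Call two sites *linked* if $r_{ij}\le L/K^2$, or if a component of their displacement is within $3K^2\ell$ of $L/2$, where $1/r$ has a cusp. There are $O(L^4/K^4)$ linked pairs. For a given pair, three of its four occupation patterns occur within $\varepsilon$ of the ground state with probability $O(\varepsilon^2)$, since this imposes two independent linear conditions on $(v_i,v_j)$. It is thus likely that linked low sites always flip together in low excitations.

Let $S_1,S_2,\dots$ be the components of the low sites under linking. Every low excitation is a union of them. Each consists of neutral pieces of diameter at most $K^2\ell$. The absolute interaction energies between different components therefore sum to at most

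$$K^CU\ell^2/L^3=K^C\lambda^{-1/3}L^{-2}\le\varepsilon_2:=L^{-2}/K.$$

Put $\varepsilon_1=K^{1/4}/L^2$. It is likely that $\Delta_0>\varepsilon_2$, and that the number $n$ of components with $F(S_a)\le\varepsilon_1$ is at most $K^{1/2}$. These components are then exactly the inclusion-minimal excitations of energy at most $\varepsilon_1$.

Condition on $\sigma$, on the family of these minimal excitations, and on all potentials except that of the first site of each. The $n$ energies $F(S_a)$ are uniformly distributed on the subset of $(0,\varepsilon_1]^n$ compatible with these data.

That subset contains $(\varepsilon_2,\varepsilon_1]^n$. Indeed, for such values an excitation that was not low loses at most $n\varepsilon_1\le\varepsilon/2$, while unions of components have additive energies up to $\varepsilon_2$. On this cube $\Delta_0=\min_aF(S_a)$.

Up to a probability $n\varepsilon_2/\varepsilon_1\to0$, the spacing is thus conditionally the minimum of $n$ independent uniform variables on $(0,\varepsilon_1]$. By (b), $\Delta_0/\varepsilon_1\to0$ in probability, so $n\to\infty$. Hence $n\Delta_0/\varepsilon_1$ is asymptotically exponential and independent of $n$. This proves (d) and completes the proof of the theorem.

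The proof shows why the golden rule estimate of [2] does not produce a threshold in this range. That estimate compares a width of order $t^2/W$ with the Coulomb gap $U^2/W$. The scale $t^2/W$ does occur, but as the real shifts $\Sigma_i$, and shifting random site energies leaves their law almost unchanged.

The clusters of [2] have $\lambda$ between about $0.6$ and $1.1$ at $r_s^C$, and $\lambda<3$ for all data with $r_s<3$. They are therefore not much larger than the length $W/U$, and do not probe the regime of (d). Our results do not bear against Efros–Shklovskii hopping, which involves the transfer of charge over long distances. They show that $\Delta_0$ does not measure the energy of such a transfer, since the lowest excitations in (d) are locally neutral.

To conclude, for $t,U\le WL^{-1+\delta}$ the first spacing has the classical law at every $r_s$, scales as $W/L^2$ up to logarithms, and is never Wigner distributed. The limits of this result should be kept in mind. The exponent $\delta$ is small, and the limit $L\to\infty$ at fixed $W/t$, in particular at the value 15 used in [2], is not covered. Part (b) concerns the typical spacing rather than its mean. Finally, we have not shown that the random scale in (d) is self-averaging, which would reduce the mixture to a single Poisson law.
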